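# Sneutrino Oscillations as a Test of Majorana Neutrino Mass in Anomaly Mediation without a Long-Lived Stau

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anomaly mediation is known to enhance the sneutrino–antisneutrino mass splitting to $M_{\rm aux}|m_\nu|/m_{\tilde\nu}$. The resulting same-sign dilepton signal has relied on a long-lived stau, and was estimated to reach $|m_{ee}|\sim10^{-4}$ eV. We show that at leading order the splitting must be divided by a factor $|D|$, because a gaugino loop interferes destructively with the tree-level neutrino mass. For a sneutrino lighter than the wino $D<2/3$, and $D$ vanishes at $m_{\tilde\nu}\simeq M_2/3$. We then show that the signal persists when the tau sneutrino is the lightest superpartner and no charged particle is long-lived. For $M_2/4\le m_{\tilde\nu}\le M_2/2$ and a sneutrino mass gap $m_\tau<\delta\le m_{\tilde\nu}/10$, at least one quarter of the tagged dileptons have equal signs whenever $|m_{\ell\ell}|\ge7\times10^{-6}\,{\rm eV}\,(\delta/10\,{\rm GeV})^5({\rm TeV}/M_2)^4$. If also $\delta\le38\,{\rm GeV}\,(M_2/{\rm TeV})^{4/5}$, this happens in the electron or the muon channel for every Majorana spectrum allowed by oscillation data.

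---

Oscillation experiments have measured the neutrino mixing angles and squared mass differences [1], but they do not tell us whether the masses violate lepton number. Neutrinoless double beta decay may not decide the question either, since the element $m_{ee}$ of the Majorana mass matrix can vanish. Supersymmetry offers a second probe. A Majorana mass splits each sneutrino $\tilde\nu_\ell$ into two real scalars, and the resulting oscillation turns sneutrino pairs into same-sign dileptons [2,3]. The effect is controlled by $x_\ell=\Delta m_\ell/\Gamma_\ell$, the ratio of the splitting to the width. Choi, Hwang and Song [4] observed that anomaly-mediated supersymmetry breaking (AMSB) [5] makes the splitting large. They found

$$\Delta m_\ell\simeq \frac{M_{\rm aux}}{m}\,|m_{\ell\ell}|, \tag{1}$$

where $m$ is the sneutrino mass and $M_{\rm aux}$ is of the order of the gravitino mass.

The width must also be small, so two-body decays have to be closed. Following Ref. [3], the authors of Ref. [4] placed the sneutrinos below the gauginos and above a long-lived stau. They obtained 100 same-sign dielectrons at a 500 GeV collider for $|m_{ee}|=10^{-4}$ eV. To our knowledge this is still the smallest value of $|m_{ee}|$ reached by the method. Later studies at $e\gamma$ and hadron colliders kept the long-lived stau [6], and Ref. [7] reduced the $\tilde\nu_\tau$ width by making the stau nearly degenerate with it. The general three-flavor analysis of Ref. [8] concluded that the oscillation is unlikely to be observable. Long-lived staus are now excluded up to several hundred GeV [9], which rules out the spectra of Ref. [4].

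In this paper we improve both the numerator and the denominator of $x_\ell$. First, Eq. (1) misses a leading-order effect, which raises $\Delta m_\ell$ by a factor of at least 1.5 for $0.16M_2\le m\le M_2$ and gives it a pole at $m\simeq M_2/3$. The responsible loop is that of Ref. [3]. Its order-one size in AMSB was noticed in Refs. [10,11], where it was not applied to sneutrino oscillation. Reference [10] left its phase open and Ref. [11] wrote it with a positive sign, whereas we find that the sign is negative. Second, we dispense with the long-lived stau by taking $\tilde\nu_\tau$ to be the lightest superpartner. Such spectra and their three-body decays have been studied for other purposes [12,13]. We show that they provide both a lepton number tag and a very small width, and we derive an analytic lower bound on the same-sign fraction. The bound gives a test of the Majorana nature that holds for all neutrino masses and phases. For a gap of 8 GeV, it gives a fraction of $1/4$ already at $|m_{ee}|=3\times10^{-7}$ eV.

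We begin with the AMSB parameters. We choose the phase of the compensator so that $\Phi_0=1-\theta^2M_{\rm aux}$ with $M_{\rm aux}>0$. The bino and wino masses are then [5]

$$M_a=\frac{b_ag_a^2}{16\pi^2}M_{\rm aux},\qquad (g_1,g_2)=(g',g),\qquad (b_1,b_2)=(11,1). \tag{2}$$

For numerical values we use $g^2=0.41$ and $g'^2/g^2=0.32$, so that $\rho\equiv M_1/M_2=3.52$. As in Ref. [4], we assume that neutrino masses originate at a heavy supersymmetric threshold and that the slepton masses conserve each lepton flavor. We take the higgsinos to be heavy and neglect their mixing with the gauginos. By leading order we mean that all superpartner masses are counted as $O(g^2M_{\rm aux}/16\pi^2)$.

A heavy supersymmetric mass $M$ appears in the combination $M\Phi_0$. The operator obtained by integrating out the heavy fields is therefore

$$\Delta W_{\rm eff}=\frac{\gamma_{ij}}{M\Phi_0}(L_iH_2)(L_jH_2). \tag{3}$$

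Reference [4] displays $\Phi_0$ in the numerator. This does not affect the modulus of the soft term, but the sign will matter here. Equation (3) gives the tree-level neutrino masses $m^{(0)}_{ij}=2\gamma_{ij}\langle h_2\rangle^2/M$ and the potential

$$V\supset\tfrac12(\Delta m^2)_{ij}\tilde\nu_i\tilde\nu_j+{\rm h.c.},\qquad (\Delta m^2)_{ij}=-M_{\rm aux}\,m^{(0)}_{ij}. \tag{4}$$

The splitting is $\Delta m_\ell=|(\Delta m^2)_{\ell\ell}|/m$.

We now express $m^{(0)}_{\ell\ell}$ through the physical mass. The only vertex of order $M_{\rm aux}$ is the soft term (4), so only one-loop diagrams containing it can compete with the tree level. Its two sneutrino legs must be converted into neutrinos by the exchange of a bino or a neutral wino. Consider in general

$${\cal L}=-m_\phi^2|\phi|^2-\left(\kappa\,\phi^*\psi\lambda+\tfrac12m_\lambda\lambda\lambda+\tfrac12\Delta m^2\phi^2+{\rm h.c.}\right)$$

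with $m_\lambda>0$. The $\lambda\lambda$ and $\phi^*\phi^*$ contractions are $im_\lambda/(k^2-m_\lambda^2)$ and $i\Delta m^2/(k^2-m_\phi^2)^2$. At second order in $\kappa$ they generate $-\frac12\delta m\,\psi\psi$, where

$$\delta m=\kappa^2m_\lambda\Delta m^2\!\int\!\frac{d^4k_E}{(2\pi)^4}\frac{1}{(k_E^2+m_\lambda^2)(k_E^2+m_\phi^2)^2}=\frac{\kappa^2\Delta m^2}{16\pi^2m_\lambda}\,h\!\left(\frac{m_\phi^2}{m_\lambda^2}\right), \tag{5}$$

$$h(y)=\int_0^\infty\!\frac{u\,du}{(u+1)(u+y)^2}=\frac{y-1-\ln y}{(1-y)^2}. \tag{6}$$

For the neutrino, $\kappa^2=g_a^2/2$. When Eqs. (2) and (4) are inserted, the loop factor cancels. With $y=m^2/M_2^2$ we obtain

$$m_{\ell\ell}=D\,m^{(0)}_{\ell\ell},\qquad D(y)=1-\frac12h(y)-\frac1{22}h\!\left(\frac{y}{\rho^2}\right). \tag{7}$$

Equation (1) is thus replaced by

$$\Delta m_\ell=\frac{M_{\rm aux}}{m\,|D|}\,|m_{\ell\ell}|=\frac{16\pi^2}{g^2\sqrt y\,|D(y)|}\,|m_{\ell\ell}|. \tag{8}$$

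The magnitudes of the loop terms agree with Refs. [3,11], and their sign can be checked independently of conventions. Add a pair of chiral multiplets with charges $\pm Q$ and supersymmetric mass $m_X\Phi_0$. Their bilinear soft term is $+M_{\rm aux}m_X$, opposite in sign to (4). Equation (5), now with the gaugino as the external fermion, applies to each of the two Majorana components of the pair, with $\kappa^2=-2g^2Q^2$ and $h(1)=1/2$. The gaugino mass is shifted by $-2Q^2g^2M_{\rm aux}/16\pi^2$. This cancels the contribution $b=2Q^2$ of the pair to Eq. (2), as the decoupling of supersymmetric thresholds requires [5,14]. Reversing the relative sign of Eqs. (2) and (5) would violate decoupling.

The integral in (6) shows that $h$ is strictly decreasing and diverges as $y\to0$. Hence $D$ is strictly increasing and has exactly one zero, at a sneutrino mass $m_*$. Some values are:

| $m/M_2$ | 0.16 | 0.25 | 0.333 | 0.4 | 0.5 | 0.8 | 1 |
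|---|---|---|---|---|---|---|---|
| $D$ | $-0.654$ | $-0.241$ | 0.000 | 0.140 | 0.296 | 0.565 | 0.664 |

In particular $|D|<2/3$ for $0.16M_2\le m\le M_2$. Throughout this range, rates computed from Eq. (1) at $x_\ell\ll1$ are too small by a factor $D^{-2}>2.2$. This holds whichever slepton is the lightest.

The enhanced region is broad. For $y<1$ we have $h>1/2$, and therefore $-yh'=(1-2yh)/(1-y)<1$. It follows that $0<dD/d\ln y<6/11$, so that

$$|D|\le\frac{12}{11}\left|\ln\frac{m}{m_*}\right|,\qquad m_*\simeq0.33\,M_2. \tag{9}$$

Below $m_*$ this gives $\sqrt y\,|D|\le12m_*/(11eM_2)=0.134$. Between $m_*$ and $M_2/2$, monotonicity gives $\sqrt y\,|D|\le0.148$. Thus $\Delta m_\ell/|m_{\ell\ell}|\ge2.6\times10^3$ for every $m\le M_2/2$, above the naturalness estimate $2\times10^3$ of Ref. [3]. Corrections of ordinary loop size, and of relative order $\mu\cot\beta/M_{\rm aux}$, will displace the zero and are not included.

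We turn to the width. We consider spectra in which the only superpartners lighter than $\tilde\nu_e$ and $\tilde\nu_\mu$ belong to the third slepton doublet:

$$m'\equiv m_{\tilde\nu_\tau}<m<M_2,\qquad m_{\tilde\tau}>m',\qquad \delta\equiv m-m'>m_\tau. \tag{10}$$

We also write $\epsilon=m^2-m'^2$. The singlet sleptons are heavy, and we neglect stau mixing in the couplings. The stau decays to $\tilde\nu_\tau W^*$ and is not long-lived. For cosmological reasons $\tilde\nu_\tau$ should eventually decay, for example into a neutrino and a light singlet fermion. We assume that the coupling responsible is too weak to affect $\Gamma_\ell$.

The ordering (10) is available when the tachyonic sleptons of AMSB are cured by $U(1)$ $D$-terms [15]. These shift the doublet and singlet masses independently, and by the same amount in each generation. The gap is then purely anomaly mediated. The third doublet has the extra anomalous dimension $y_\tau^2/16\pi^2$, whose running gives

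$$\epsilon=\frac{M_{\rm aux}^2}{(16\pi^2)^2}\,y_\tau^2\left(3g^2+3g'^2-3y_b^2-4y_\tau^2\right)\simeq1.0\times10^{-3}\,(1+\tan^2\!\beta)\,M_2^2. \tag{11}$$

The last form uses $y_\tau=0.0102/\cos\beta$ and holds at moderate $\tan\beta$. The stau stays above $\tilde\nu_\tau$ if $m_\tau^2X_\tau^2/(m_{\tilde\tau_R}^2-m'^2)<M_W^2|\cos2\beta|$, where $X_\tau$ is the left–right mixing parameter [13]. Equation (11) will serve only for illustration, since our bounds treat $\delta$ as a free and measurable parameter. The $\tilde\nu_e$–$\tilde\nu_\mu$ gap is $\delta_{e\mu}\simeq(m_\mu/m_\tau)^2\delta$. Three-body rates scale as the fifth power of the gap, so we neglect decays across $\delta_{e\mu}$.

With the spectrum (10), $\tilde\nu_\ell$ has no two-body decay. It emits a lepton of momentum $k_1$ and a virtual gaugino of momentum $q$. The gaugino then produces a third-generation lepton, of momentum $k_2$ and mass $m_f$, and a slepton of mass $m_s$. The charged wino couples with strength $g$, and the neutral gauginos with strength $\pm g_a/\sqrt2$. In terms of $P_a=g_a^2/(M_a^2-q^2)$, the six channels and their squared couplings are

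$$\begin{array}{lll}
1:&\ell^-\tau^+\tilde\nu_\tau,&T_1=q^2P_2^2,\\
2:&\ell^-\nu_\tau\tilde\tau^+,&T_2=M_2^2P_2^2,\\
3:&\nu_\ell\bar\nu_\tau\tilde\nu_\tau,&T_3=\frac14q^2(P_2+P_1)^2,\\
4:&\nu_\ell\nu_\tau\tilde\nu_\tau^*,&T_4=\frac14(M_2P_2+M_1P_1)^2,\\
5:&\nu_\ell\tau^+\tilde\tau^-,&T_5=\frac14q^2(P_2-P_1)^2,\\
6:&\nu_\ell\tau^-\tilde\tau^+,&T_6=\frac14(M_2P_2-M_1P_1)^2.
\end{array} \tag{12}$$

In channels 1 and 2, the flavor and charge of $\ell$ identify the state of the sneutrino when it decays. These channels provide the tag.

The spin-summed squared amplitude is $2[2(k_1\!\cdot\!q)(k_2\!\cdot\!q)-q^2k_1\!\cdot\!k_2]\,T_k/q^2$ for odd $k$, and $2(k_1\!\cdot\!k_2)\,T_k$ for even $k$. Averaging over directions in the gaugino rest frame replaces $k_2$ by $q\,(q\cdot k_2)/q^2$. Both expressions then become $(m^2-q^2)(q^2-m_s^2+m_f^2)T_k/2q^2$. We multiply by $dq^2/(4\pi m)$ and by the two-body phase spaces $(m^2-q^2)/8\pi m^2$ and $\lambda^{1/2}/8\pi q^2$, where $\lambda$ is the Källén function. The partial widths are

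$$\Gamma^{(k)}=\frac1{512\pi^3m^3}\int_{(m_s+m_f)^2}^{m^2}\frac{dq^2}{q^4}\,(m^2-q^2)^2\,W\,T_k, \tag{13}$$

$$W=(q^2-m_s^2+m_f^2)\,\lambda^{1/2}(q^2,m_s^2,m_f^2).$$

For $m_f=0$ the charged-wino term has the form given in Ref. [12].

The total width can be bounded in closed form. Since $\lambda\le(q^2-m_s^2-m_f^2)^2$ and $m_s\ge m'$, every channel has $W\le(q^2-m'^2)^2$. The wino–bino interference cancels in the sum,

$$\sum_kT_k=\tfrac32(q^2+M_2^2)P_2^2+\tfrac12(q^2+M_1^2)P_1^2,$$

and this sum increases with $q^2$. We evaluate it at $q^2=m^2$, use $q^4\ge m'^4$, and integrate $(m^2-q^2)^2(q^2-m'^2)^2$ to $\epsilon^5/30$. The result is

$$\Gamma_\ell\le\bar\Gamma\equiv\frac{g^4\,\epsilon^5\,S(y)}{15360\,\pi^3m^3m'^4M_2^2},\qquad S(y)=\frac{3(1+y)}{2(1-y)^2}+\frac{\rho^2(\rho^2+y)}{242\,(\rho^2-y)^2}. \tag{14}$$

A small width is useful only if the tagging branching ratio $B_\ell=(\Gamma^{(1)}+\Gamma^{(2)})/\Gamma_\ell$ is sizable. For $q^2<M_2^2$ we have $0<P_1/P_2\le1/(11\rho)$ and $0<M_1P_1/M_2P_2\le1/11$. Hence

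$$T_5+T_6\le\tfrac14(1+y)\,T_2,\qquad T_3+T_4\le\tfrac14\left(1.06\,q^2+1.2\,M_2^2\right)P_2^2. \tag{15}$$

The first inequality gives $\Gamma^{(5)}+\Gamma^{(6)}\le\frac14(1+y)\Gamma^{(2)}$. So at least $2/3$ of the decays to a stau are tagged.

For channel 1, set $u=q^2-m'^2$ and $z=2mm_\tau/\epsilon$, with $z<1$. Then $W\ge u(u^2-z^2\epsilon^2)^{1/2}$ for $u\ge z\epsilon$, and $T_1/q^4\ge g^4/[m^2(M_2^2-m'^2)^2]$. Bounding channels 3 and 4 from above as in (14), we find

$$\frac{\Gamma^{(1)}}{\Gamma^{(3)}+\Gamma^{(4)}}\ge R\equiv\frac{4y\,\eta(z)}{1.06\,y+1.2}\,\frac{m'^4}{m^4}\left(\frac{M_2^2-m^2}{M_2^2-m'^2}\right)^2. \tag{16}$$

Here

$$\eta(z)=30\int_z^1\!(1-w)^2w\sqrt{w^2-z^2}\,dw=\sqrt{1-z^2}\left(1-\tfrac92z^2-4z^4\right)+\tfrac{15}2z^4\ln\frac{1+\sqrt{1-z^2}}{z}.$$

Since $B_\ell$ is a weighted average of the tagged fractions in the stau and sneutrino channels,

$$B_\ell\ge\min\left\{\frac{R}{1+R},\ \frac23\right\}. \tag{17}$$

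We next recall the evolution of the pair [3,4]. Flavor-changing transitions have probabilities of order $|(\Delta m^2)_{e\mu}/m\delta_{e\mu}|^2$. This is below $10^{-9}$ in the examples below, so each flavor evolves separately. A collision produces the state

$$A_1|\tilde\nu(\vec p)\,\tilde\nu^*(-\vec p)\rangle+A_2|\tilde\nu^*(\vec p)\,\tilde\nu(-\vec p)\rangle.$$

At proper times $t_1,t_2$, the amplitude for $\tilde\nu\tilde\nu$ is proportional to $A_1c_1s_2+A_2s_1c_2$, where $c_j=\cos(\Delta m_\ell t_j/2)$ and $s_j=\sin(\Delta m_\ell t_j/2)$. The amplitude for $\tilde\nu^*\tilde\nu^*$ has $A_1$ and $A_2$ exchanged. Averaging with the weight $\Gamma_\ell e^{-\Gamma_\ell t}$ gives $\langle s^2\rangle=x_\ell^2/[2(1+x_\ell^2)]$ and $\langle sc\rangle=x_\ell/[2(1+x_\ell^2)]$. The same-sign fraction of doubly tagged events is therefore

$$f_\ell=\frac{x_\ell^2\,(2+x_\ell^2+C)}{2(1+x_\ell^2)^2}\ \ge\ \frac{x_\ell^2}{2(1+x_\ell^2)}, \tag{18}$$

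because $C=2\,{\rm Re}(A_1^*A_2)/(|A_1|^2+|A_2|^2)\ge-1$. The inequality holds at every angle, energy and beam polarization.

Equations (8), (14) and (18) combine into our main result. For any spectrum of the form (10), and for $\ell=e,\mu$,

$$f_\ell\ \ge\ \frac12\,\frac{|m_{\ell\ell}|^2}{|m_{\ell\ell}|^2+\hat m^2},\qquad \hat m\equiv\frac{m|D|\bar\Gamma}{M_{\rm aux}}=\frac{g^6\,\zeta\,H(y)}{7680\,\pi^5}\,\frac{\delta^5}{M_2^4}, \tag{19}$$

where $H=|D|S/\sqrt y$ and $\zeta=(m+m')^5/(32\,m\,m'^4)$. In particular, $|m_{\ell\ell}|\ge\hat m$ implies $f_\ell\ge1/4$.

A uniform numerical version follows. The factor $\zeta$ increases with $\delta$, so $\zeta\le1.18$ for $\delta\le m/10$. The power series of $S$ has positive coefficients, so $S/\sqrt y$ is convex in $\ln y$. Its values at $m=M_2/4,\ m_*,\ M_2/2$ are $7.27,\ 6.34,\ 6.68$. Together with the monotonicity of $D$, this gives $H\le1.76$ on the first interval and $H\le1.98$ on the second. Finally, $g^6/7680\pi^5=2.93\times10^{-8}$. We conclude that

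$$\hat m\le7\times10^{-6}\ {\rm eV}\left(\frac{\delta}{10\ {\rm GeV}}\right)^5\left(\frac{1\ {\rm TeV}}{M_2}\right)^4\qquad{\rm for}\quad \frac{M_2}4\le m\le\frac{M_2}2,\quad\delta\le\frac m{10}. \tag{20}$$

We now compare this with the neutrino data. It is known that $m_{ee}$ and $m_{\mu\mu}$ cannot both vanish [16], and we need a quantitative form of this fact. The $3\sigma$ ranges of Ref. [1] lie within

$$s_{12}^2\le0.35,\qquad s_{13}^2\le0.025,\qquad |U_{\mu3}|^2\ge0.414,$$

$$\Delta m_{21}^2\le81\ {\rm meV}^2,\qquad 2400\ {\rm meV}^2\le|\Delta m^2_{\rm atm}|\le2700\ {\rm meV}^2.$$

Suppose first that the ordering is normal and $m_1\le28$ meV. With masses in meV, the triangle inequality gives

$$|m_{\mu\mu}|\ge0.414\sqrt{m_1^2+2400}-0.586\sqrt{m_1^2+81}.$$

The right side decreases with $m_1$ and equals 6.1 at $m_1=28$. In every other case, including the inverted ordering, we have $m_1\ge28$ meV, $m_2\le1.051\,m_1$ and $m_3\le2.11\,m_1$. Then

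$$|m_{ee}|\ge c_{13}^2(c_{12}^2m_1-s_{12}^2m_2)-s_{13}^2m_3\ge0.222\,m_1\ge6.2\ {\rm meV}.$$

Thus $\max(|m_{ee}|,|m_{\mu\mu}|)>6$ meV for all masses and phases. In the domain of Eq. (20) it follows that

$$\delta\le38\ {\rm GeV}\left(\frac{M_2}{1\ {\rm TeV}}\right)^{4/5}\quad\Longrightarrow\quad\max(f_e,f_\mu)\ge\frac14. \tag{21}$$

If lepton number is conserved, both fractions vanish. With such a spectrum, a null result in both channels would therefore exclude Majorana masses of the form (3), whatever the ordering, the lightest mass and the Majorana phases.

To obtain event numbers we use the $e^+e^-$ production amplitude of Ref. [4]. For unpolarized beams and sneutrino velocity $v$, it gives

$$\frac{d\sigma_\ell}{d\cos\theta}=\frac{g^4s\,v^3\sin^2\theta}{512\pi}\,(X_\ell^2+Y^2), \tag{22}$$

$$X_\ell=\frac{s_W^2-1/2}{c_W^2(s-M_Z^2)}-\frac{\delta_{\ell e}}{M_2^2-t},\qquad Y=\frac{s_W^2}{c_W^2(s-M_Z^2)}.$$

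The two terms of $X_e$ have the same sign, so wino exchange alone gives a lower bound. With $a=1+2(M_2^2-m^2)/s$, it reads

$$\sigma_e\ge\frac{g^4}{64\pi s}\left[a\ln\frac{a+v}{a-v}-2v\right]. \tag{23}$$

As an example we take $M_2=1.5$ TeV and $m=750$ GeV. Then $M_{\rm aux}=580$ TeV and $\Delta m_\ell=2.6\times10^3\,|m_{\ell\ell}|$. At $\sqrt s=3$ TeV we find $\sigma_e\ge11$ fb and $\sigma_\mu=0.85$ fb. Table I lists the resulting bounds on $N_\ell={\cal L}\,\sigma_\ell B_\ell^2f_\ell$ for ${\cal L}=5\ {\rm ab}^{-1}$. For $m_{\tilde\tau_R}\ge2$ TeV and $|X_\tau|\le10\tan\beta$ TeV, the stau mixing angle is below 0.04 and $\tilde\nu_\tau$ is the lightest slepton in every row.

Reference [4] quoted its reach for 100 events before cuts. By the same criterion, the reach in $|m_{ee}|$ is $2\times10^{-6}$ eV at $\delta=15$ GeV and $5\times10^{-8}$ eV at $\delta=7.6$ GeV. These improve on $10^{-4}$ eV by factors of about 60 and 1800. At $\delta=40$ GeV the reach is comparable to that of Ref. [4], for much heavier sneutrinos. The muon channel is then saturated for hierarchical neutrino masses.

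These are theoretical rates for the leptons emitted at the first decay vertex, and we have made no detector simulation. A typical signal event contains $\ell^\pm\ell^\pm$, two hadronic systems of the opposite charge from $\tau$ or $W^*$ decays, and missing energy. Channels 5 and 6 can imitate a wrong-sign tag through a secondary lepton. From Eq. (15) and leptonic branching ratios below about 0.2, we estimate this effect at several percent of the tags. It is absent when $m_{\tilde\tau}+m_\tau>m$. The same $\tau$ decays also affect the long-lived stau scenario. Charged slepton pairs and Standard Model processes add backgrounds that we have not evaluated. For these reasons we regard $\hat m$, at which the fraction is already $1/4$, as a safer measure of sensitivity than the 100-event value.

We have also not computed the Higgs mass or recast the prompt LHC searches. If the gap is given by Eq. (11), the rows of Table I with the smallest $\tan\beta$ are expected to need a Higgs quartic coupling beyond that of the minimal model. Equations (19)–(21) do not depend on Eq. (11).

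In summary, the sneutrino splitting in AMSB is given at leading order by Eq. (8). It exceeds the earlier formula for all sneutrino masses between $0.16M_2$ and $M_2$, and it has a pole near $M_2/3$. The same-sign signal does not require a charged lightest superpartner. When $\tilde\nu_\tau$ is the lightest, the electron and muon sneutrinos have tagged decays and small widths, and the same-sign fraction obeys Eq. (19). For gaps of 8–15 GeV this extends the sensitivity to $|m_{ee}|$ well below $10^{-4}$ eV. For the larger gaps allowed by Eq. (21), it guarantees a same-sign fraction of at least $1/4$ in one of the two channels for any Majorana spectrum consistent with oscillation data.

**TABLE I.** Bounds for $M_2=1.5$ TeV and $m=750$ GeV, with the gap taken from Eq. (11). The entries follow from Eqs. (14), (17) and (19). The last three columns assume $5.5\times10^4$ electron-sneutrino pairs and $4.2\times10^3$ muon-sneutrino pairs. The quantity $m_{100}$ is a value of $\lvert m_{ee}\rvert$ sufficient for $N_e\ge100$. The last column assumes $\lvert m_{\mu\mu}\rvert=0.02$ eV.

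| $\tan\beta$ | $\delta$ (GeV) | $\bar\Gamma$ (eV) | $B_\ell\ge$ | $\hat m$ (eV) | $N_e\ge$ at $\lvert m_{ee}\rvert=\hat m$ | $m_{100}$ (eV) | $N_\mu\ge$ |
|---|---|---|---|---|---|---|---|
| 2 | 7.6 | $7.5\times10^{-4}$ | 0.33 | $2.9\times10^{-7}$ | 1400 | $5.4\times10^{-8}$ | 220 |
| 3 | 15 | $2.5\times10^{-2}$ | 0.36 | $9.7\times10^{-6}$ | 1700 | $1.7\times10^{-6}$ | 270 |
| 4 | 26 | 0.38 | 0.35 | $1.5\times10^{-4}$ | 1600 | $2.6\times10^{-5}$ | 250 |
| 5 | 40 | 3.4 | 0.33 | $1.3\times10^{-3}$ | 1400 | $2.5\times10^{-4}$ | 220 |
| 7 | 80 | $1.1\times10^{2}$ | 0.27 | $4.4\times10^{-2}$ | 1000 | $1.0\times10^{-2}$ | 26 |
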